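\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\ZZ{\mathbb Z}\def\RR{\mathbb R}
\def\N{\mathcal N}\def\D{\mathcal D}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\Var{\operatorname{Var}}\def\Cov{\operatorname{Cov}}\def\Leb{\operatorname{Leb}}

\title[Random walks in arbitrary random scenery]{Recurrence and additive functionals of random walks in arbitrary random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random walk in random scenery; recurrence; Chung--Fuchs criterion; local time; additive functional; infinite measure}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the recurrence of a random walk in an arbitrary i.i.d.\ scenery with values in $\RR^k$. The walk may be any symmetric walk, any walk with finite variance, or any walk in dimension at least three. The process is recurrent if and only if its expected number of returns is infinite, and this is decided by an explicit integral test. If the walk is transient, the process is recurrent exactly when the partial sums of the scenery are. For symmetric walks and walks with finite variance, we also find the exact order of the local time and of additive functionals, and prove their uniform integrability. No moment, symmetry or regular variation assumption is made on the scenery.
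\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model and some earlier results}
Let $S_n=X_1+\dots+X_n$ be a random walk on $\ZZ^d$. We suppose that $X_1$ is not constant and that its support generates $\ZZ^d$. Let $(\xi_y)_{y\in\ZZ^d}$ be i.i.d.\ $\RR^k$-valued random variables, independent of $S$. The random walk in random scenery (RWRS) is
\[
Z_n:=\sum_{j=0}^{n-1}\xi_{S_j}=\sum_{y}\xi_yN_n(y),\qquad N_n(y):=\#\{0\le j<n:\ S_j=y\}.
\]
Our only assumption on $\xi_0$ is that its law is not carried by an affine hyperplane. This is no restriction, since otherwise either $k$ can be lowered or $|Z_n|\ge cn$.

The increments of $Z$ are stationary and ergodic. Hence either $\liminf|Z_n|=0$ a.s., and $Z$ is called \emph{recurrent}, or $|Z_n|\to\infty$ a.s., and $Z$ is called \emph{transient} (see \cite{Schmidt}).

For the ordinary random walk $W$ with steps distributed as $\xi_0$, this alternative is completely understood. Let $B$ be a ball centered at $0$ and let $\varphi$ be the characteristic function of $\xi_0$. By the theorem of Chung and Fuchs \cite{CF}, in the form due to Spitzer \cite{Spitzer}, Ornstein \cite{Ornstein} and Stone \cite{Stone},
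\begin{equation}\label{classical}
W\text{ is recurrent}\iff\sum_n\PP(W_n\in B)=\infty\iff\int_{|\theta|\le\delta}\Re\frac{d\theta}{1-\varphi(\theta)}=\infty
\end{equation}
for small $\delta>0$. The first equivalence rests on the Markov property, and it fails for general stationary sums. For instance, the counting function of a stationary renewal process whose gaps have infinite variance is transient, but its expected sojourn time at $0$ is infinite.

The RWRS was introduced by Borodin \cite{Borodin} and by Kesten and Spitzer \cite{KS}. It is not a Markov chain, and its increments may have long range dependence. Its recurrence has been deduced from sufficient conditions valid for all stationary sums, due to Atkinson \cite{Atkinson}, Dekking \cite{Dekking}, Conze \cite{Conze} and Schmidt \cite{Schmidt}. Roughly speaking, these require $Z_n$ to be of order at most $n^{1/k}$. Its transience has been deduced from the local limit theorems of Castell, Guillotin-Plantard, P\`ene and Schapira \cite{CGPS1,CGP}. These concern real sceneries in the normal domain of attraction of a strictly stable law, as does the Fourier analysis of the potential kernel by Guillotin-Plantard and P\`ene \cite{GP}. For $d=k=1$ and centered variables with finite variance, the moments of the local time of $Z$ were studied in \cite{CGPS2}. In this setting, with all moments for $X_1$, P\`ene \cite{Pene} proved limit theorems for the additive functionals $\sum_{j<n}f(Z_j)$, whose order is $n^{1/4}$.

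Thus the theory of returns of $Z$ has relied on the existence of a scaling limit. Our aim is to obtain the analogue of \eqref{classical}, and the order of additive functionals, for every scenery.

\subsection{Main results}
Let $\chi(\alpha):=\EE[e^{i\alpha\cdot X_1}]$ for $\alpha\in\mathbb T^d$. We consider three alternative assumptions on the walk:
\begin{itemize}
\item[(H1)] $|\Im\chi|\le C(1-\Re\chi)$ for some $C$ (sector condition);
\item[(H2)] $\sum_nn\,\PP(S_n=0)<\infty$;
\item[(H3)] $d\ge3$.
\end{itemize}
Assumption (H1) holds for symmetric walks and for centered walks with finite variance. It also holds if $S_n/b_n$ converges in law to a genuinely $d$-dimensional stable distribution for some $b_n$. Assumption (H2) holds for non-centered walks with finite variance (see Section \ref{transient}).

We set
\[
G_n:=\sum_{j\ge0}\Big(1-\frac1n\Big)^j\PP(S_j=0),\qquad
\psi_n(\theta):=\EE\left[\frac{1-e^{i\theta\cdot\xi_0}}{1+(G_n-1)(1-e^{i\theta\cdot\xi_0})}\right],
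\]
and
\[
t=t(\theta):=\min\{n\ge1:\ n|\psi_n(\theta)|\ge1\}.
\]
Note that $\psi_1=1-\varphi$. The quantity $\psi_n$ takes into account the repeated visits of the walk to a site. It has the form of the single-site scattering amplitude used in the coherent potential approximation of solid state physics \cite{Soven}. The integer $t(\theta)$ is the time at which $e^{i\theta\cdot Z_n}$ moves away from $1$. In what follows, $U\subset\RR^k$ is a small enough closed ball centered at $0$, and $B\subset\RR^k$ is any open ball centered at $0$.

\begin{thm}\label{main}
Assume (H1), (H2) or (H3). The following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is recurrent;
\item[(ii)] $\sum_n\PP(Z_n\in B)=\infty$;
\item[(iii)] $\displaystyle\int_U\Re\frac1{\psi_{t(\theta)}(\theta)}\,d\theta=\infty$.
\end{itemize}
\end{thm}

When $S$ is transient, the answer does not depend on $S$.

\begin{thm}\label{univ}
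Assume (H1), (H2) or (H3), and that $S$ is transient. Then $Z$ is recurrent if and only if the ordinary random walk $W$ is recurrent. In particular this holds for every walk in dimension $d\ge3$ and every scenery.
\end{thm}

The next result is a quantitative form of Theorem \ref{main}. For $n\ge2$ we set
\[
\N_n(B):=\#\{0\le j<n:\ Z_j\in B\},\qquad a_n:=\int_Ur_n(\theta)\,d\theta,\qquad r_n:=\Re\frac1{\frac1n+\psi_{t\wedge n}}.
\]

\begin{thm}\label{loc}
Assume (H1) or (H2). There exists $C>0$ such that, for all $n\ge2$ and $x>0$,
\[
C^{-1}a_n\le\EE[\N_n(B)]\le Ca_n\qquad\text{and}\qquad\PP(\N_n(B)\ge xa_n)\le Cx^{-9/8}.
\]
\end{thm}

So $a_n$ is the right normalization for additive functionals.

\begin{coro}\label{add}
Assume (H1) or (H2), that the support of $\xi_0$ generates the group $\ZZ^k$, and that (iii) holds. Let $\N_n:=\#\{0\le j<n:Z_j=0\}$ and $f\in\ell^1(\ZZ^k)$. Then $a_n^{-1}\sum_{j<n}f(Z_j)$ is uniformly integrable and
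\[
\frac1{a_n}\Big(\sum_{j<n}f(Z_j)-\N_n\sum_{x\in\ZZ^k}f(x)\Big)\longrightarrow0\quad\text{in }L^1.
\]
\end{coro}

Here are two applications of the test.

\begin{coro}\label{ex}
Assume (H1), (H2) or (H3).
\begin{itemize}
\item[(a)] If $\xi_0$ is centered with finite variance, then $a_n\asymp\sum_{j\le n}(jG_j)^{-k/2}$.
\item[(b)] Suppose that $k=1$ and $x\PP(|\xi_0|>x)\to c\in(0,\infty)$. Put $M(x):=\EE[\xi_0\mathbf 1_{|\xi_0|\le x}]$. Then, whatever the walk, $Z$ is recurrent if and only if $\int_1^\infty\frac{dx}{x(1+M(x)^2)}=\infty$.
\end{itemize}
\end{coro}

For the simple random walk on $\ZZ$ and $k=1$, item (a) gives back the order $n^{1/4}$ of \cite{Pene}. For $k=2$, the RWRS over the simple random walk is transient if $d=1$. It is recurrent if $d=2$, with $a_n\asymp\log\log n$, although $Z_n$ is then of order $\sqrt{n\log n}$.

We make no claim about walks in dimension one or two which satisfy neither (H1) nor (H2). Such walks are asymmetric and have infinite variance. We also do not identify limit laws for $\N_n/a_n$.

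Let us describe the strategy. We study the resolvent $u=\sum_j(1-\frac1n)^j\EE[e^{i\theta\cdot Z_j}\,|\,\xi]$ as a function of the scenery. When the scenery is asymmetric, $\Re\EE[u]$ can be much smaller than $|\EE[u]|$, so it cannot be estimated by absolute values. We use instead the fact that $\Re\EE[u]$ controls the Dirichlet energy of $u$, and we prove that this energy has order $r_n$. To replace the Markov property, we show that different scales of $t(\theta)$ contribute in nearly orthogonal spectral bands of the walk. This gives the uniform integrability.

Section \ref{prelim} gathers notation and preliminary estimates, whose proofs are given in Appendix \ref{appA}. Sections \ref{upper} and \ref{lower} contain the upper and lower bounds under (H1), and Section \ref{transient} deals with transient walks. Theorems \ref{main}, \ref{univ} and \ref{loc} and Corollary \ref{add} are proved in Section \ref{proofs}, and Corollary \ref{ex} in Appendix \ref{appB}.

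\section{Notation and preliminary estimates}\label{prelim}
From now on one of (H1), (H2), (H3) is assumed. The constants in $\lesssim$ and $\asymp$ never depend on $\theta$ or on the time parameters. Unless otherwise stated, $\theta\in U\setminus\{0\}$. We write
\begin{gather*}
z_y:=e^{i\theta\cdot\xi_y},\qquad Y_j:=e^{i\theta\cdot Z_j},\qquad\lambda:=1-|\chi|^2,\\
R_n:=n/G_n,\qquad\Psi_n:=n\Re\psi_n,\qquad\tau:=t\wedge n,
\end{gather*}
and $z,z'$ denote independent copies of $z_0$. Put $w_g(z):=\frac{1-z}{1+(g-1)(1-z)}$ for $g\ge1$, so that $\psi_n=\EE[w_{G_n}(z)]$. Since $\Re\frac1{1-z}=\frac12$,
\begin{equation}\label{w}
\Re w_g=(g-\tfrac12)|w_g|^2,\qquad|w_g|^{-2}=g(g-1)+|1-z|^{-2}.
\end{equation}
In particular
\begin{equation}\label{Psi}
\Psi_n\asymp R_n\,\EE[\min(1,G_n|1-z|)^2]\qquad\text{and}\qquad|\psi_n|^2\le2\Re\psi_n.
\end{equation}

\subsection{Four lemmas}
\begin{lem}\label{walk}
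For $n\le n'$ we have $G_n\le G_{n'}\lesssim\sqrt{n'/n}\,G_n$. Under (H1), moreover, $\sup_y\PP(S_n=y)\lesssim1/R_n$, and there is an integer $p\ge1$ such that $|1-\chi^j|\lesssim j\lambda$ for every multiple $j$ of $p$.
\end{lem}

\begin{lem}\label{scal}
Let $K=n'/n\ge1$. The ratios $\Psi_{n'}/\Psi_n$ and $n'|\psi_{n'}|/(n|\psi_n|)$ lie between $cK^{1/2}$ and $CK^{3/2}$. If $S$ is transient, then $\Re\psi_n\asymp\Re(1-\varphi)$ and $|\psi_n|\asymp|1-\varphi|$. Finally, uniformly in $g\ge1$,
\begin{equation}\label{nondeg}
\EE[\min(1,g|z-z'|)^2]\asymp\EE[\min(1,g|1-z|)^2]\gtrsim\min(1,g|\theta|)^2.
\end{equation}
\end{lem}

It follows that $t$ is finite and bounded away from the origin, and that $t\to\infty$ as $\theta\to0$. Shrinking $U$ therefore changes $a_n$ by a bounded amount only. It also follows that
\begin{equation}\label{rn}
t|\psi_t|\asymp1,\qquad\Psi_t\lesssim1,\qquad\Re\frac1{\psi_t}\asymp t\Psi_t,\qquad r_n\asymp\tau\Big(\Psi_\tau+\frac\tau n\Big)\gtrsim1.
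\end{equation}

\begin{lem}\label{char}
Let $\sigma$ be an independent geometric variable on $\{1,2,\dots\}$ with mean $m$. Set $\Lambda_j:=\sum_{y:N_j(y)>0}(1+N_j(y)/G_m)^2$.
\begin{itemize}
\item[(a)] We have $\sum_y\PP(N_\sigma(y)>0)=R_m$. Given that it is positive, $N_\sigma(y)$ is geometric with mean $G_m$. Moreover $\|\Lambda_\sigma\|_2\lesssim R_m$, and $\|\Lambda_j\|_2\lesssim R_m$ for $j\le m$.
\item[(b)] For every integer $N\ge1$, $|1-\EE z^N|\lesssim(1+N/G_m)^2\,m|\psi_m|/R_m$.
\item[(c)] For $j\le m$, we have $|\EE Y_j-e^{-j\psi_m}|\lesssim\Psi_m$ and $\Var(Y_j)\lesssim\Psi_m$.
\item[(d)] Under (H1), some multiple $j\le t$ of $p$ satisfies $\Re(1-\EE Y_j)\gtrsim1$.
\end{itemize}
\end{lem}

\begin{lem}\label{doubling}
We have $a_{2n}\asymp a_n\asymp1+\int_U\tau\Psi_\tau\,d\theta$, and
\begin{equation}\label{level}
m\Leb\{\theta\in U:\ t(\theta)\ge m\}\lesssim a_n\qquad\text{for }1\le m\le n.
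\end{equation}
The sequence $a_n$ tends to infinity if (iii) holds, and is bounded otherwise.
\end{lem}

\subsection{The resolvent}
Let $\Omega$ be the space of sceneries and let $T_y$ be the shifts. For $F\in L^2(\Omega)$, we write $F(y):=F\circ T_y$, and $\nu_F$ denotes the spectral measure of $F$ on $\mathbb T^d$. Let $\PP_\xi$ and $\EE_\xi$ denote probability and expectation given the scenery. Fix $n\ge2$ and $s:=1-1/n$, and set
\[
QF:=\EE_\xi[F(S_1)],\qquad PF:=sz_0QF,\qquad u:=\sum_{j\ge0}P^j1=\sum_{j\ge0}s^j\EE_\xi[Y_j],\qquad\rho:=\Re\EE[u].
\]
In the spectral representation, $Q$ is the multiplication by $\chi$. We put
\[
\D(F):=\|F\|_2^2-\|QF\|_2^2=\EE|F(S_1)-QF|^2=\int\lambda\,d\nu_F.
\]
The equation $u-1=Pu$ gives $2\rho-1=\|u\|_2^2-s^2\|Qu\|_2^2$. Hence, for every $\theta\in\RR^k$,
\begin{equation}\label{energy}
\rho\ge\tfrac12\qquad\text{and}\qquad\D(u)\lesssim\rho.
\end{equation}
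Under (H1), Lemma \ref{walk} then gives, for every multiple $j$ of $p$,
\begin{equation}\label{incr}
\EE|u(S_j)-u(0)|^2=2\int\Re(1-\chi^j)\,d\nu_u\lesssim j\rho.
\end{equation}

Given $B$, choose two nonnegative even integrable functions $\hat\kappa$ and $\hat\kappa_0$ with the following properties. Their Fourier transforms satisfy $0\le\kappa_0\le\mathbf 1_B$ and $\kappa\ge\mathbf 1_{2B}$. The function $\hat\kappa$ is bounded and supported in $U$, and $\hat\kappa_0$ is bounded away from $0$ on $U$. One can take for $\hat\kappa$ and $\kappa_0$ multiples of convolution squares of narrow bumps. Then
\begin{equation}\label{green}
\sum_js^j\PP(Z_j\in B)\asymp\int_U\rho\,d\theta,\qquad\mathfrak g:=\int\hat\kappa\,\Re u\,d\theta\ \ge\ \sum_js^j\PP_\xi(Z_j\in2B).
\end{equation}

Stars will refer to the reversed walk $-S$. It satisfies the same assumption as $S$, and has the same $\psi_n$, $t$ and $a_n$. By time reversal, for $h\ge0$ on $\Omega$,
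\begin{equation}\label{rev}
\sum_{j<n}\EE[\mathbf 1_B(Z_j)h(S_j)]=\sum_{j<n}\EE\big[h\,Q^*\big(\PP_\xi(Z_j^*\in B)\big)\big]\lesssim\EE[h\,Q^*\mathfrak g^*].
\end{equation}

\section{Upper bound for the resolvent}\label{upper}
In this section we assume (H1) and $t\le n$, and we fix a measurable $h:\Omega\to[0,1]$. We set
\[
V:=\Psi_t+\frac tn,\qquad\omega:=\min\Big(t\lambda,\frac1{t\lambda}\Big),\qquad\varepsilon^2:=\int\omega^{1/4}\,d\nu_h,\qquad\eta:=\EE h+\frac\varepsilon{\sqrt V}.
\]
Thus $tV\asymp r_n$, and $\varepsilon$ measures the part of $h$ which varies on the time scale $t$.

\begin{prop}\label{up}
We have $|\Re\EE[hu]|\lesssim tV(\eta+\eta^{1/4})$. In particular $\rho\lesssim r_n$.
\end{prop}

We begin with the functions $F_j:=P^j1=s^j\EE_\xi[Y_j]$.

\begin{lem}\label{Fj}
Let $j\le t\le i$ and $q\in\{1,8\}$. Then
\[
\EE|Q^iF_j-\EE F_j|^{2q}\lesssim\Psi_t\,(t/i)^{q/2}\qquad\text{and}\qquad|\Cov(h,F_j)|\lesssim\sqrt{\Psi_t}\,\varepsilon.
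\]
\end{lem}

\begin{proof}
Let $\sigma$ be geometric with mean $t$, and let $\pi(y):=\PP(N_\sigma(y)>0)$. Replace $\xi_y$ by an independent copy $\xi'_y$, and put $\Delta_y:=\min(1,G_t|z_y-z'_y|)$. This changes $Y_j$ by at most $2(1+N_j(y)/G_t)\mathbf 1_{N_j(y)>0}\,\Delta_y$. Since $\PP(\sigma\ge t)\ge1/e$, Lemma \ref{char}(a) shows that $F_j$ changes by $O(\pi(y)\Delta_y)$. Therefore $Q^iF_j$ changes by $O(\pi_i(y)\Delta_y)$, where $\pi_i(y):=\EE[\pi(y-S_i)]$. By Lemma \ref{walk} and \eqref{Psi},
\[
\sum_y\pi_i(y)=R_t,\qquad\sup_y\pi_i(y)\lesssim\frac{R_t}{R_i}\lesssim\sqrt{t/i},\qquad\EE\Delta_y^{2q}\le\EE\Delta_y^2\lesssim\frac{\Psi_t}{R_t}.
\]
Reveal the scenery site by site. The martingale differences of $Q^iF_j$ are $O(\pi_i(y)\EE[\Delta_y|\xi_y])$. The Burkholder--Rosenthal inequality \cite{Burk} bounds the moment of order $2q$ by a constant times
\[
\Big(\sum_y\pi_i(y)^2\EE\Delta_y^2\Big)^q+\sum_y\pi_i(y)^{2q}\EE\Delta_y^{2q}\lesssim\big(\Psi_t\sqrt{t/i}\big)^q+\Psi_t(t/i)^{q-1/2}.
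\]
Since $\Psi_t\lesssim1$, this proves the first estimate.

Let $\nu$ be the spectral measure of $F_j-\EE F_j$. On $\{\lambda\le1/i\}$ we have $|\chi|^{2i}\ge1/4$. The case $q=1$ thus gives $\nu(\lambda\le1/i)\lesssim\Psi_t\sqrt{t/i}$ for $i\ge t$.

Now let $1\le i\le t$. We have
\[
F_j-Q^iF_j=s^j\,\EE_\xi\Big[\frac{Y_j}{Y_i}\Big(Y_i-\frac{Y_{i+j}}{Y_j}\Big)\Big],
\]
and $Y_{i+j}/Y_j$ has the law of $Y_i$. Hence, by Lemmas \ref{char}(c) and \ref{scal},
\[
\|F_j-Q^iF_j\|_2^2\le4\Var(Y_i)\lesssim\Psi_i\lesssim\Psi_t\sqrt{i/t}.
\]
On $\{\lambda\ge1/i\}$ we have $|\chi|^i\le e^{-1/2}$, so $\nu(\lambda\ge1/i)\lesssim\Psi_t\sqrt{i/t}$.

Together these bounds give $\nu(\omega\le x)\lesssim\Psi_t\sqrt x$ for $0<x\le1$. Thus $\int\omega^{-1/4}d\nu\lesssim\Psi_t$, and the second estimate follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{up}]
Let $m\le t$ be the multiple of $p$ given by Lemma \ref{char}(d). Put
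\[
F:=F_m,\qquad\Phi:=\EE F,\qquad b:=\sum_{j<m}F_j.
\]
Then $|1-\Phi|\gtrsim1$ and $u=b+P^mu$. We set
\[
u_*:=\frac{\EE b}{1-\Phi},\qquad v:=u-u_*,\qquad\Theta^2:=t(tV+\rho),
\]
and we note that $|u_*|\lesssim t$.

\emph{Step 1: the constant $u_*$.} Let $\zeta:=se^{-\psi_t}$. By Lemma \ref{char}(c), $\Phi=\zeta^m+O(\Psi_t)$ and $\EE b=\frac{1-\zeta^m}{1-\zeta}+O(t\Psi_t)$. Moreover $|1-\zeta|\gtrsim|\psi_t|\ge1/t$, and
\[
0\le\Re(1-\zeta)\lesssim\frac1n+\Re\psi_t+|\psi_t|^2\lesssim\frac Vt.
\]
Hence $u_*=\frac1{1-\zeta}+O(t\Psi_t)$ and
\begin{equation}\label{ustar}
|\Re u_*|\lesssim tV.
\end{equation}

\emph{Step 2: the size of $v$.} Let $l\ge0$ and $i=i_l:=2^lpt$. Applying $Q^i$ to $u=b+P^mu$, we get
\begin{align*}
(1-Q^iF)v={}&(Q^ib-\EE b)+u_*(Q^iF-\Phi)+(u-Q^iu)\\
&+s^m\EE_\xi\Big[\frac{Y_{i+m}}{Y_i}\big(u(S_{i+m})-u(0)\big)\Big].
\end{align*}
By Lemma \ref{Fj} and \eqref{incr}, the right hand side has $L^2$ norm $O(2^{l/2}\Theta)$. Let $\ell=\ell(\xi)$ be the first $l$ such that $|Q^{i_l}F-\Phi|\le|1-\Phi|/2$. By Lemma \ref{Fj} with $q=8$, $\ell$ is a.s.\ finite and
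\begin{equation}\label{ell}
\|v\mathbf 1_{\ell=l}\|_2\lesssim2^{l/2}\Theta\quad(l\ge0),\qquad\PP(\ell=l)\lesssim2^{-4l}V\quad(l\ge1).
\end{equation}

\emph{Step 3: integration against $h$.} The equation $u=b+P^mu$ can also be written
\begin{align}
(1-\Phi)v={}&(b-\EE b)+u_*(F-\Phi)+\Phi(Q^mu-u)\nonumber\\
&+\EE_\xi\big[(s^mY_m-\Phi)(u(S_m)-u(0))\big]+(F-\Phi)v.\label{five}
\end{align}
We multiply by $h$ and take expectations. By Lemma \ref{Fj}, the first two terms contribute $O(t\sqrt V\varepsilon)$. For the third one, we use $|1-\chi^m|\lesssim\min(1,t\lambda)$ and $\min(1,t\lambda)^2/\lambda=t\omega$. The Cauchy--Schwarz inequality gives the bound $O(\sqrt{t\D(u)}\,\varepsilon)$. So these three terms contribute $O(\Theta\sqrt V\eta)$.

Next, observe that
\[
\EE_\xi|s^mY_m-\Phi|^2=\Var(s^mY_m)-2\Re\big(\bar\Phi(F-\Phi)\big).
\]
Hence, by Lemmas \ref{char}(c) and \ref{Fj},
\[
\mathcal H:=\EE\big[h\,|s^mY_m-\Phi|^2\big]\lesssim V\min(1,\eta).
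\]
By \eqref{incr}, the fourth term of \eqref{five} contributes $O(\sqrt{t\rho\mathcal H})=O(\Theta\sqrt V\eta^{1/4})$.

Finally, $\|h(F-\Phi)\mathbf 1_{\ell=l}\|_2^2$ is at most $\mathcal H$, and it is also $O(2^{-4l}V)$ by \eqref{ell}. Taking the geometric mean of these two bounds, we see that the last term contributes at most a constant times
\[
\sum_{l\ge0}2^{l/2}\Theta\,\big(V\eta\cdot2^{-4l}V\big)^{1/4}\lesssim\Theta\sqrt V\eta^{1/4}.
\]
With \eqref{ustar}, we have proved that
\[
|\Re\EE[hu]|\lesssim tV\,\EE h+\Theta\sqrt V\,(\eta+\eta^{1/4}).
\]
For $h=1$ we have $\varepsilon=0$ and $\eta=1$, so this reads $\rho\lesssim tV+\sqrt{tV(tV+\rho)}$. Thus $\rho\lesssim tV$. It follows that $\Theta\sqrt V\lesssim tV$, which ends the proof.
\end{proof}

\section{Lower bound for the resolvent}\label{lower}

\begin{prop}\label{low}
Under (H1), $\rho\gtrsim\tau\Psi_\tau$.
\end{prop}

\begin{proof}
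By Lemmas \ref{char}(c) and \ref{scal}, $|1-\EE Y_j|\lesssim j|\psi_j|\lesssim\sqrt{j/t}$ for $1\le j\le t$. The final bound is trivial for $j>t$. Hence $\rho\ge n(1-C\sqrt{n/t})$. This settles the case $n\le\varepsilon_0t$, for some small $\varepsilon_0>0$. We now suppose that $n>\varepsilon_0t$, and we prove that $\rho\gtrsim t\Psi_t$.

\emph{Step 1: elimination of $u$.} Put $I_j:=\sum_{i<j}s^iY_i$ and $J_j:=1-s^jY_j$. Given $\xi$, the process $I_j+s^jY_ju(S_j)-u(0)$ is a martingale. Its increments are $s^{j+1}Y_{j+1}(u(S_{j+1})-Qu(S_j))$, so its second moment is at most $j\D(u)$. By \eqref{energy} and \eqref{incr},
\[
\EE|I_j-J_ju(0)|^2\lesssim j\rho\qquad\text{for every multiple $j$ of $p$}.
\]
Let $S'$ be an independent copy of $S$ moving in the same scenery. Primes on $I,J,Y,N,\Lambda$ refer to $S'$. Let $L$ be large and let $\gamma,\varepsilon_1$ be small, to be chosen below. Put
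\[
m:=\lfloor\varepsilon_1t\rfloor,\qquad j':=p\lfloor\gamma m\rfloor\le m,\qquad j:=p\lfloor\sigma/p\rfloor,
\]
where $\sigma$ is an independent geometric variable with mean $m$. The variable
\[
\Xi:=I_jJ'_{j'}-I'_{j'}J_j=J'_{j'}\big(I_j-J_ju(0)\big)-J_j\big(I'_{j'}-J'_{j'}u(0)\big)
\]
satisfies $\EE|\Xi|^2\lesssim m\rho$. Since $\Psi_m\asymp\Psi_t$, it is enough to prove that $\EE|\Xi|^2\gtrsim m^2\Psi_m$.

\emph{Step 2: projection on one site.} Write
\[
G:=G_m,\qquad R:=R_m,\qquad N(y):=N_\sigma(y),\qquad\beta:=\EE[\min(1,G|z-z'|)^2].
\]
By \eqref{Psi} and \eqref{nondeg}, $R\beta\asymp\Psi_m$. For every integer $N$,
\begin{equation}\label{varN}
\Var(z^N)=\tfrac12\EE|z^N-z'^N|^2\lesssim(1+N/G)^2\beta.
\end{equation}
In this step we condition on $(S,S',\sigma)$ and work on the event
\[
\mathcal G:=\{\sigma\le Lm,\ \Lambda_\sigma+\Lambda'_{j'}\le LR\},
\]
whose complement has probability $O(1/L)$. By Lemma \ref{char}(b), all the numbers
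\[
s^{i+i'}\prod_{x\ne y}\EE\big[z^{N_i(x)+N'_{i'}(x)}\big],\qquad i\le\sigma,\quad i'\le j',\quad y\in\ZZ^d,
\]
are within $\delta:=CL(\sqrt{\varepsilon_1}+\varepsilon_1/\varepsilon_0)$ of $1$. We take $\delta\le1/2$.

Call $y$ \emph{good} if $N'_{j'}(y)=0$ and $N_j(y)=N(y)$. We have
\[
\Xi=\sum_{i<j}s^iY_i\big(1-s^{j'}Y'_{j'}\big)-\sum_{i<j'}s^iY'_i+s^jY_j\sum_{i<j'}s^iY'_i.
\]
Therefore, for a good site $y$,
\[
\EE[\Xi\,|\,\xi_y]=\sum_{i<j}c_iz_y^{N_i(y)}+c'+c''z_y^{N(y)},\qquad|c_i|\le2\delta,\quad|c''|\ge j'/2,
\]
where the coefficients do not depend on $\xi_y$. By \eqref{varN}, if $y$ is good and $N(y)>0$, then
\[
\Var\big(\EE[\Xi|\xi_y]\big)\ge\frac{j'^2}8\Var(z^{N(y)})-C(\delta Lm)^2(1+N(y)/G)^2\beta.
\]
The variance of $\Xi$ is at least the sum of these variances, because the $\xi_y$ are independent.

\emph{Step 3: summation.} If $N$ is geometric with mean $G$ and $|\zeta|=1$, then $\EE[1-\zeta^N]=Gw_G(\zeta)$. Using Lemma \ref{char}(a) and \eqref{w}, we get
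\[
\EE\sum_y\Var(z^{N(y)})=RG\,\EE[\Re w_G(z\bar z')]\asymp R\beta.
\]
We estimate by \eqref{varN} what is lost when this sum is restricted to $\mathcal G$ and to the good sites.
\begin{itemize}
\item The event $\mathcal G^c$ contributes $O(R\beta/\sqrt L)$, since $\|\Lambda_\sigma\|_2\lesssim R$.
\item The sites with $N(y)>LG$ contribute $O(R\beta/L)$.
\item The expected number of sites which are not good is $O(R_{j'}+p)=O(\sqrt\gamma R+1)$. Each of them contributes $O(L^2\beta)$ if $N(y)\le LG$.
\end{itemize}
We obtain
\[
\EE|\Xi|^2\ge R\beta\Big(j'^2\big(c-CL^{-1/2}-CL^2(\sqrt\gamma+R^{-1})\big)-C(\delta Lm)^2\Big).
\]
Choose $L$ large, then $\gamma$ small, then $\varepsilon_1$ small. Finally choose $U$ so small that $m$ and $R$ are large. This gives $\EE|\Xi|^2\gtrsim m^2R\beta\asymp m^2\Psi_m$.
\end{proof}

\section{Transient walks}\label{transient}
In this section $S$ is transient, with Green function $\Gamma(y):=\sum_j\PP(S_j=y)$. Note that
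\[
\sum_y\Gamma(y)\Gamma(-y)=\sum_j(j+1)\PP(S_j=0).
\]
This sum is finite for a walk on $\ZZ$ with positive mean and finite variance. Indeed $\Gamma$ is bounded, and $\sum_j\PP(S_j\le0)<\infty$ by the Hsu--Robbins theorem. By projection on a coordinate, (H2) holds for every non-centered walk with finite variance.

Put $\varsigma^2:=\Var(z)$ and $\rho_0:=\Re\frac1{1-s\varphi}$. By Lemma \ref{scal}, $\varsigma^2\asymp\Re(1-\varphi)$ and $t\asymp|1-\varphi|^{-1}$. Hence, by \eqref{rn},
\begin{equation}\label{rho0}
\rho_0\asymp\frac{n^{-1}+\varsigma^2}{|1-s\varphi|^2}\asymp r_n.
\end{equation}

\begin{prop}\label{tr}
We have $\rho\asymp r_n$. Under (H2), moreover, $\EE[\N_n(B)^2]\lesssim a_n^2$.
\end{prop}

\begin{proof}
Let $D_yF$ be the difference between $F$ and its value after $\xi_y$ is resampled. Apply the Markov property at the hitting time of $y$, before which $\xi_y$ is not seen. This gives
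\begin{equation}\label{hit}
\|D_yu(x)\|_2\le\PP(\exists j\ge0:S_j=y-x)\,\|D_0u(0)\|_2.
\end{equation}
Let $x$ be the difference of two distinct possible steps. Then $\|u(x)-u(0)\|_2^2\lesssim\D(u)\lesssim\rho$. By transience, $S$ cannot hit both $x$ and $-x$ almost surely. Changing the sign of $x$ if necessary, we deduce from \eqref{hit} that $\|D_0u(x)\|_2\le(1-c)\|D_0u(0)\|_2$. Since
\[
\|D_0u(0)\|_2\le\|D_0u(x)\|_2+2\|u(x)-u(0)\|_2,
\]
we obtain $\|D_0u(0)\|_2\lesssim\sqrt\rho$.

Taking expectations in $u=1+sz_0Qu$, we get
\[
(1-s\varphi)\EE u=1+s\,\EE[(z_0-\varphi)D_0Qu]=1+O(\varsigma\sqrt\rho).
\]
So $|\rho-\rho_0|\lesssim\varsigma\sqrt\rho/|1-s\varphi|\lesssim\sqrt{\rho\rho_0}$. This implies $\rho\asymp\rho_0\asymp r_n$.

By the Markov property and \eqref{rev},
\[
\EE[\N_n(B)^2]\le2\sum_{i,j<n}\PP(Z_j\in B,\ Z_{i+j}-Z_j\in2B)\lesssim\EE[\mathfrak g\,Q^*\mathfrak g^*].
\]
Both $\mathfrak g$ and $\mathfrak g^*$ have mean $O(a_n)$. By \eqref{hit},
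\[
\|D_y\mathfrak g\|_2\lesssim\Gamma(y)\int_U\sqrt\rho\,d\theta\lesssim\Gamma(y)\sqrt{a_n},
\]
and in the same way $\|D_yQ^*\mathfrak g^*\|_2\lesssim\Gamma(-y)\sqrt{a_n}$. Revealing the scenery site by site, we see that, under (H2),
\[
|\Cov(\mathfrak g,Q^*\mathfrak g^*)|\le\sum_y\|D_y\mathfrak g\|_2\|D_yQ^*\mathfrak g^*\|_2\lesssim a_n\lesssim a_n^2.\qedhere
\]
\end{proof}

The next proposition uses an $H_{-1}$ estimate in the spirit of \cite{KV}.

\begin{prop}\label{d3}
Assume that $\int_{\mathbb T^d}\lambda^{-1}<\infty$. If $Z$ is transient, then $a_n$ is bounded.
\end{prop}

\begin{proof}
For $L$ large enough, the set
\[
A:=\{\xi:\ \PP_\xi(Z_j\notin2B\text{ for all }j\ge L)\ge1/2\}
\]
has positive probability. Let $h:=\mathbf 1_A$, $u_h:=\sum_jP^jh$ and $\rho_h:=\Re\EE[hu_h]$. Since $h=(1-P)u_h$,
\begin{equation}\label{twist}
\rho_h=(1-s)\|u_h\|_2^2+\frac s2\,\EE|z_0u_h(S_1)-u_h(0)|^2\gtrsim\D(u_h).
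\end{equation}
There are at most $L$ times $j$ such that $Z_j\in B$ and $Z_i\notin B$ for all $i\ge j+L$. By the Markov property,
\begin{equation}\label{bounded}
\int\hat\kappa_0\rho_h\,d\theta\le\sum_j\EE[\mathbf 1_B(Z_j)h(S_j)]\le2L.
\end{equation}

If $F$ depends on at most two coordinates of $\xi$, then the spectral density of $F-\EE F$ is $O(\|F\|_2^2)$. Since $1/\lambda$ is integrable, it follows that, uniformly in $y$,
\begin{equation}\label{H-1}
|\Cov(F,u_h(y))|\lesssim\|F\|_2\sqrt{\D(u_h)}\lesssim\|F\|_2\sqrt{\rho_h}.
\end{equation}
Let $x\ne x'$ be two possible steps. By \eqref{twist}, both $z_0z_xu_h(x+x')$ and $z_0z_{x'}u_h(x+x')$ are within $O(\sqrt{\rho_h})$ of $u_h(0)$ in $L^2$. Hence
\[
\|(z_x-z_{x'})u_h(x+x')\|_2\lesssim\sqrt{\rho_h}.
\]
Take $F:=|z_x-z_{x'}|^2$, so that $\EE F=2\varsigma^2$ and $\|F\|_2\lesssim\varsigma$. The last bound gives $|\EE[Fu_h(x+x')]|\lesssim\varsigma\sqrt{\rho_h}$. By \eqref{H-1} and \eqref{twist}, we conclude that $(n^{-1}+\varsigma^2)|\EE u_h|^2\lesssim\rho_h$.

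Finally, $\EE h=(1-s\varphi)\EE u_h-s\EE[(z_0-\varphi)Qu_h]$. Using \eqref{H-1} and \eqref{rho0}, we get
\[
\PP(A)^2\lesssim\rho_h\Big(\frac{|1-s\varphi|^2}{n^{-1}+\varsigma^2}+\varsigma^2\Big)\lesssim\frac{\rho_h}{r_n}.
\]
Since $\rho_h\ge0$ on $\RR^k$, \eqref{bounded} gives $a_n\lesssim L/\PP(A)^2$.
\end{proof}

\section{Recurrence and local time: proofs of Theorems \ref{main}, \ref{univ} and \ref{loc}}\label{proofs}
Assumptions (H2) and (H3) imply that $S$ is transient. When $t>n$, we have $|u|\le n\lesssim r_n$. So \eqref{energy}, \eqref{green}, Lemma \ref{doubling} and Propositions \ref{up}, \ref{low} and \ref{tr} show that, under each of our assumptions,
\begin{equation}\label{abel}
A_n:=\sum_j\Big(1-\frac1n\Big)^j\PP(Z_j\in B)\asymp a_n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{loc}]
Clearly $\EE\N_n(B)\le eA_n$. Conversely, for every integer $K\ge1$,
\[
A_n\le\EE\N_{Kn}(B)+e^{-K/2}A_{2n}.
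\]
Since $a_{2n}\asymp a_n$, a large fixed $K$ gives $\EE\N_{Kn}(B)\gtrsim a_n$, and then $\EE\N_n(B)\gtrsim a_n$. Under (H2), the tail estimate follows from Proposition \ref{tr}.

Assume (H1), and let $h:\Omega\to[0,1]$. Splitting according to the dyadic values of $t$ and using \eqref{level}, we see that $\int_{t\le n}t\,\omega^{1/4}d\theta\lesssim a_n$, uniformly in $\alpha\in\mathbb T^d$. Hence
\[
\int_{t\le n}t\varepsilon^2\,d\theta\lesssim a_n\|h\|_2^2\le a_n\EE h.
\]
We also have $\int_{t\le n}tV\,d\theta\lesssim a_n$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\int_{t\le n}tV\eta\,d\theta\lesssim a_n(\EE h)^{1/2},\qquad\int_{t\le n}tV\eta^{1/4}\,d\theta\lesssim a_n(\EE h)^{1/8}.
\]
The region $t>n$ contributes $O(a_n\EE h)$ to $\EE[h\mathfrak g]$. Thus Proposition \ref{up} gives
\begin{equation}\label{UI}
\EE[h\mathfrak g]\lesssim a_n(\EE h)^{1/8},
\end{equation}
and the same holds for $\mathfrak g^*$.

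Let $x\ge1$ be an integer, and take $h:=\PP_\xi(\N_n(2B)>x)$, so that $\EE h\lesssim a_n/x$. Among the visits of $Z$ to $B$ before time $n$, the first $(\N_n(B)-x)_+$ occur at times $j$ such that $\#\{0\le i<n:Z_{j+i}-Z_j\in2B\}>x$. By the Markov property, \eqref{rev} and \eqref{UI},
\[
\EE(\N_n(B)-x)_+\le\sum_{j<n}\EE[\mathbf 1_B(Z_j)h(S_j)]\lesssim\EE[\mathfrak g^*\,Qh]\lesssim a_n(a_n/x)^{1/8}.
\]
Therefore $\PP(\N_n(B)\ge2x)\lesssim(a_n/x)^{9/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{abel} and Lemma \ref{doubling}, (ii) and (iii) are both equivalent to $a_n\to\infty$. The Borel--Cantelli lemma shows that (i) implies (ii). Suppose now that $a_n\to\infty$.

Under (H1) or (H2), Theorem \ref{loc} shows that $\N_n(B)/a_n$ is uniformly integrable, with mean bounded away from $0$. Hence $\PP(\N_n(B)\ge ca_n)\ge c$ for some $c>0$. So $Z$ visits $B$ infinitely often with positive probability, and $Z$ is recurrent.

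Under (H3), there are two cases. If $X_1$ lies in an affine hyperplane, this hyperplane avoids the origin, so $S$ never returns to $0$ and (H2) holds. Otherwise $\lambda$ has finitely many zeros, near which it grows at least quadratically. Then $1/\lambda$ is integrable, and Proposition \ref{d3} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
As in \eqref{green}, $\sum_js^j\PP(W_j\in B)\asymp\int_U\rho_0\,d\theta$. By \eqref{rho0}, this has order $a_n$. So $W$ is recurrent if and only if $a_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{add}]
The Markov chain $(T_{S_j}\xi,x+Z_j)$ preserves the product of the law of $\xi$ and the counting measure on $\ZZ^k$. It is conservative by Theorem \ref{main}. To see that it is ergodic, we follow the argument of \cite{Pene}. Let $F(\xi,x)$ be the indicator of an invariant set, so that $F(\xi,x)=F(T_y\xi,x+\xi_0)$ a.s.\ for every possible step $y$. Comparing two distinct steps $y$ and $y'$, we see that $F(\cdot,x)$ is $T_{y-y'}$-invariant, hence constant. Then $F(x)=F(x+\xi_0)$ a.s., so $F$ is constant.

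By Hopf's ratio ergodic theorem \cite{Aa}, $\N_n^{-1}\sum_{j<n}f(Z_j)\to\sum_xf(x)$ a.s. When $f$ has finite support, the corollary follows from this and Theorem \ref{loc}. The general case follows by approximation in $\ell^1$, since, uniformly in $x$,
\[
\sum_{j<n}\PP(Z_j=x)\lesssim\sum_js^j\EE[\kappa(Z_j-x)+\kappa(Z_j+x)]=2\int\hat\kappa(\theta)\cos(\theta\cdot x)\rho\,d\theta\lesssim a_n.\qedhere
\]
\end{proof}

\appendix
\section{Proofs of the technical lemmas}\label{appA}

\begin{proof}[Proof of Lemma \ref{walk}]
If $S$ is transient, $G_n$ is bounded and the first claim is clear. Assume (H1). Near $0$ we have
\[
\lambda=2\Re(1-\chi)-|1-\chi|^2\asymp\Re(1-\chi)\asymp|1-\chi|,
\]
and $\chi\ne1$ outside $0$. So the closed subgroup $\{\lambda=0\}$ is finite. Let $p$ be its order. The functions $\lambda$ and $\chi^p$ are invariant under this subgroup, whence $|1-\chi^p|\lesssim\lambda$. This gives the last claim. For the same reasons,
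\[
G_n=\int\Re\frac{d\alpha}{1-s\chi}\asymp\int\frac{d\alpha}{n^{-1}+\Re(1-\chi)}\asymp\int\frac{d\alpha}{n^{-1}+\lambda},
\]
where $d\alpha$ is the normalized Haar measure. Thus $\PP(S_n=y)\le\int e^{-n\lambda/2}d\alpha\lesssim G_n/n$.

Let $\mathfrak m(x)$ be the measure of $\{\lambda\le x\}$. Since $\sqrt\lambda$ is subadditive, the $K$-fold sum of this set is contained in $\{\lambda\le K^2x\}$. Kneser's inequality \cite{Kneser} states that $|A+A'|\ge\min(1,|A|+|A'|)$ for nonempty compact subsets of $\mathbb T^d$. It gives $\mathfrak m(K^2x)\ge\min(1,K\mathfrak m(x))$ for integers $K\ge1$. As $\mathfrak m(x)<1$ for small $x$, we get $\mathfrak m(x)\lesssim\sqrt{x/x'}\,\mathfrak m(x')$ for $x\le x'\le1$. Now $G_n\asymp1+\int_0^1\mathfrak m(x)(n^{-1}+x)^{-2}dx$. Therefore, with $K=n'/n$,
\[
G_{n'}\asymp1+K\int_0^K\frac{\mathfrak m(x/K)}{(n^{-1}+x)^2}\,dx\lesssim\sqrt K\Big(G_n+\int_1^\infty x^{-3/2}dx\Big).\qedhere
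\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{scal}]
Put $g=G_n$ and $g'=G_{n'}$. By \eqref{w}, $|w_{g'}|\le|w_g|\lesssim(g'/g)|w_{g'}|$. Hence $\Re\psi_{n'}/\Re\psi_n$ lies between $cg/g'$ and $Cg'/g$. Moreover $w_g-w_{g'}=(g'-g)w_gw_{g'}$, so that
\[
|\psi_n-\psi_{n'}|\lesssim(g'/g)\min(\Re\psi_n,\Re\psi_{n'}).
\]
So $|\psi_{n'}|/|\psi_n|$ lies between the same bounds. The first two claims follow, since $g'/g\lesssim\sqrt K$ and since $g'/g$ is bounded when $S$ is transient.

The law of $\xi_0$ is not carried by an affine hyperplane. By compactness there are $c,L>0$ such that, for every $\theta$,
\[
\PP\big(|\xi_0|\le L,\ |\xi'_0|\le L,\ |\theta\cdot(\xi_0-\xi'_0)|\ge c|\theta|\big)\ge c.
\]
For small $\theta$, the first quantity in \eqref{nondeg} is therefore at least a constant times the third one. The triangle inequality bounds the first quantity by four times the second. Applied on the event $\{|\xi'_0|\le L\}$, it also bounds the second by a constant times the sum of the other two.
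\end{proof}

\begin{proof}[Proof of Lemma \ref{char}]
We drop the index $m$ from $G$, $R$, $\psi$ and $\Psi$, and we write $w=w_G(z)$.

(a) The law of $N_\sigma(y)$ follows from the Markov property and the lack of memory of $\sigma$. Since $\sum_yN_\sigma(y)=\sigma$, the range up to time $\sigma$ has mean cardinality $R$. By the Markov property at each new site, the second moment of this cardinality is at most $2R^2$. Next,
\[
\sum_yN_\sigma(y)^2\le2\sum_{j<\sigma}\#\{i\in[j,\sigma):S_i=S_j\},
\]
and the $j$-th term has $L^2$ norm at most $\sqrt2\,G(1-1/m)^{j/2}$. So this sum has $L^2$ norm $O(mG)$, and $\|\Lambda_\sigma\|_2\lesssim R$. For $j\le m$, we have $\Lambda_j\le\Lambda_\sigma$ on the event $\{\sigma\ge m\}$. This event is independent of $S$ and has probability at least $1/e$.

(b) We claim that $|1-z^N-Nw|\lesssim(N+G)^2|w|^2$. If $|1-z|\ge1/G$, this holds because $G|w|\gtrsim1$. Otherwise $|w|\asymp|1-z|$, and it follows from Taylor's formula and from $1-z-w=(G-1)(1-z)w$. Since $G^2\EE|w|^2\asymp\Psi/R$, we get
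\begin{equation}\label{taylor}
|1-\EE z^N-N\psi|\lesssim(1+N/G)^2\,\Psi/R.
\end{equation}
This implies (b), because $N|\psi|=(N/G)\,m|\psi|/R$ and $\Psi\le m|\psi|$.

(c) We have $|e^{-N\psi}-1+N\psi|\le N^2\EE|w|^2$. So the right hand side of \eqref{taylor} also bounds $|\EE z^N-e^{-N\psi}|$. Compare the products
\[
\EE[Y_j|S]=\prod_y\EE z^{N_j(y)}\qquad\text{and}\qquad e^{-j\psi}=\prod_ye^{-N_j(y)\psi},
\]
whose factors lie in the unit disc. Their difference is $O(\Lambda_j\Psi/R)$, which gives the first estimate. The second one follows from $\Var(Y_j)\le2(1-|\EE Y_j|)$ and $|e^{-j\psi}|\ge1-\Psi$.

(d) Put $e_y:=1-\EE[z^{N_\sigma(y)}|S,\sigma]$. By (a), $\EE\sum_ye_y=RG\psi=m\psi$. Moreover
\[
\Big|\prod_y(1-e_y)-1+\sum_ye_y\Big|\le\Big(\sum_y|e_y|\Big)^2.
\]
By (a) and (b), we deduce that
\[
|1-\EE Y_\sigma-m\psi_m|\lesssim(m|\psi_m|)^2.
\]
Fix a small $c_0>0$, and let $m\le t$ be the first integer such that $m|\psi_m|\ge c_0$. If $U$ is small, then $m\ge2$, so that $m|\psi_m|\lesssim c_0$ by Lemma \ref{scal}. Hence $\EE|1-Y_\sigma|\ge c_0/2$. The sequence $\EE|1-Y_j|$ is subadditive, so $\EE|1-Y_j|\ge c_0/4$ for some $j\le m$. Rounding $j$ down to a multiple of $p$ changes this quantity by at most $p\EE|1-z|$, which is small on $U$. We conclude with $\Re(1-\EE Y_j)=\frac12\EE|1-Y_j|^2$.
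\end{proof}

\begin{proof}[Proof of Lemma \ref{doubling}]
Put $g=G_{2m}\asymp G_m$. Distinguishing the cases $|1-z|\ge1/g$ and $|1-z|<1/g$ as above, we find that $|w_{G_m}(z^2)-2w_g(z)|\lesssim g|w_g(z)|^2$. Hence
\[
m|\psi_m(2\theta)|\le2m|\psi_{2m}(\theta)|+C\Psi_{2m}(\theta).
\]
Let $E_m:=m\int_Ue^{-m|\psi_m|}d\theta$. The change of variable $\theta\mapsto2\theta$ and the inequality $e^{-x}\ge1-x$ give
\[
E_m=2^km\int_{U/2}e^{-m|\psi_m(2\theta)|}d\theta\ge2m\int_{U/2}e^{-2m|\psi_{2m}|}(1-C\Psi_{2m})\,d\theta.
\]
On $U\setminus(U/2)$ we have $m|\psi_m|\gtrsim\sqrt m$. Therefore
\[
E_{2m}\le E_m+Cme^{-c\sqrt m}+C\int_U2m\Psi_{2m}e^{-2m|\psi_{2m}|}\,d\theta.
\]
By Lemma \ref{scal}, the ratio $m\Psi_me^{-m|\psi_m|}/(\tau\Psi_\tau)$ is $O((m/\tau)^{3/2})$ for $m\le\tau$. It is $O((m/\tau)^{5/2}e^{-c\sqrt{m/\tau}})$ for $\tau<m\le n$. Summing over the powers of two, we obtain
\[
E_m\lesssim a'_n:=1+\int_U\tau\Psi_\tau\,d\theta
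\]
for every power of two $m\le n$.

If $t\ge m$, then $m|\psi_m|\lesssim1$. So \eqref{level} holds with $a'_n$ in place of $a_n$. Splitting according to the dyadic values of $\tau$, we deduce that $\int_U\tau^2n^{-1}d\theta\lesssim a'_n$. Thus $a_n\asymp a'_n$ by \eqref{rn}. Lemma \ref{scal} gives $a'_{2n}\asymp a'_n$ and $\tau\Psi_\tau\lesssim t\Psi_t$. The last assertion follows from this bound, from \eqref{rn} and from Fatou's lemma.
\end{proof}

\section{Proof of Corollary \ref{ex}}\label{appB}
By \eqref{Psi} and \eqref{nondeg}, $R_t\min(1,G_t|\theta|)^2\lesssim\Psi_t\lesssim1$. Since $R_t\to\infty$, it follows that $G_t|\theta|\to0$ as $\theta\to0$.

(a) We have $|1-\varphi|\lesssim|\theta|^2$ and $|\psi_n-(1-\varphi)|\le G_n\EE|1-z|^2$. So $|\psi_t|\lesssim G_t|\theta|^2$, and
\[
1\le t|\psi_t|\lesssim tG_t|\theta|^2\lesssim\Psi_t\lesssim1.
\]
Hence $r_n\asymp t\wedge n$ and $a_n\asymp\sum_{j\le n}\Leb\{t\ge j\}$. Since $tG_t\asymp|\theta|^{-2}$, the $j$-th term has order $(jG_j)^{-k/2}$.

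(b) By symmetry we may take $\theta>0$. Put $g:=G_t$ and $x=x(\theta):=1/(g\theta)$, which tends to infinity as $\theta\to0$. We have $\EE[\min(1,g|1-z|)^2]\asymp1/x$, the lower bound coming from the event $\{x<|\xi_0|\le2x\}$. So $\Re\psi_t\asymp\theta$. Moreover $w_g=-i\theta\xi_0+O(g\theta^2\xi_0^2)$ if $|\xi_0|\le x$, and $|w_g|\lesssim1/g$ in any case. So $\psi_t=-i\theta M(x)+O(\theta)$. Therefore
\[
\Re\frac1{\psi_t}\asymp\frac1{\theta(1+M(x)^2)}\qquad\text{and}\qquad t\theta(1+|M(x)|)\asymp1.
\]

It remains to change variables. Note that $|M(x')-M(x)|\lesssim1+|\log(x'/x)|$. Let $\theta'=e^{-l}\theta$ with $l\ge0$, and set
\[
l_1:=\log\frac{x(\theta')}{x(\theta)},\qquad l_2:=\log\frac{t(\theta')}{t(\theta)}.
\]
The estimate above gives $|l_2-l|\le C+\log(1+|l_1|)$, and Lemma \ref{walk} gives $|l_1-l|\le C+|l_2|/2$. Hence $l/3-C\le l_1\le2l+C$.

Thus the points $\log x(e^{-j})$, $j\in\mathbb N$, tend to infinity with bounded gaps, and each unit interval contains a bounded number of them. So the integral in (iii) and the integral in (b) both converge if and only if $\sum_j(1+M(x(e^{-j}))^2)^{-1}<\infty$. We conclude by Theorem \ref{main}.\qed

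\end{document}
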